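\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}
\def\ep{\varepsilon}\def\al{\alpha}\def\ka{\kappa}\def\si{\sigma}
\def\EE{\mathcal E}\def\FF{\mathcal F}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf Modulated Traveling Waves of Discrete Nonlinear Schr\"odinger Equations with Nonlocal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a discrete nonlinear Schr\"odinger equation with summable nonlocal interactions and a superlogarithmic nonlinearity has quasi periodic traveling waves of nonconstant modulus. For every nonzero velocity and every frequency, period and phase shift, there are infinitely many such waves, unless the dispersion function is constant on the admissible wave numbers. In that case there are none. No nonresonance condition is needed, and the logarithmic threshold is sharp. For a class of equations including the cubic lattice, the minimal period of the modulus can be prescribed as well.
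\end{abstract}

\noindent{\bf AMS Subject Classification:} 34K13, 34K14, 37K60, 58E05

\section{Introduction}

In waveguide arrays, optical lattices and molecular chains, energy is transported by the joint action of coupling and nonlinearity. Couplings of dipolar or similar origin reach beyond nearest neighbors. A basic model is then the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
i\dot u_n=\sum_{j\in\N}a_j(u_{n+j}+u_{n-j}-2u_n)+f(|u_n|^2)u_n,\qquad n\in\Z .
\end{equation}
Throughout, $f\in C(\R_+,\R)$ with $\R_+=[0,\infty)$, and the $a_j$ are real, not all zero, with $\sum|a_j|<\infty$. A traveling wave $u_n(t)=U(n-\nu t)e^{i\omega t}$ with velocity $\nu\ne0$ and frequency $\omega\in\R$ is given by a $C^1$ solution of
\begin{equation}\label{tw}
-i\nu U'(z)=\sum_{j\in\N}a_j\big(U(z+j)+U(z-j)-2U(z)\big)+\omega U(z)+f(|U(z)|^2)U(z).
\end{equation}
Given $T>0$ and $r\in\R$, we impose
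\begin{equation}\label{bc}
U(z+T)=e^{2\pi ri}U(z),\qquad z\in\R .
\end{equation}
By a \emph{solution} we mean a nonzero $U\in C^1(\R,\C)$ satisfying \eqref{tw} and \eqref{bc}. The reflection $z\mapsto-z$ changes $(\nu,r)$ into $(-\nu,-r)$, so we take $\nu>0$ from now on. We introduce the dispersion function and the admissible wave numbers,
\[
\si(\ka):=4\sum_{j\in\N}a_j\sin^2\frac{j\ka}2,\qquad \ka_k:=\frac{2\pi}T(r+k),\qquad \si_k:=\si(\ka_k),\qquad L_k:=\nu\ka_k+\si_k-\omega .
\]

Fe\v ckan and Rothos \cite{FR} proved by local linking that a solution exists for $\omega=0$ and $r\in(0,1)$ under the nonresonance condition that $L_k\neq0$ for all $k\in\Z$. They also pointed out the analogue for $\omega\neq0$. Their hypothesis (H1) includes $f(0)=0$, polynomial bounds and an Ambrosetti--Rabinowitz condition. Hennig \cite{He} treated finite range interactions on rings by Schauder's theorem, for sufficiently fast waves.

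\begin{remark}\label{plane}
The \emph{plane wave} $\sqrt\rho\,e^{i\ka_kz}$ is a solution exactly when $f(\rho)=L_k$. Under (H1) of \cite{FR}, $f$ is unbounded above, so this equation has a root for every large $k$. Hence under (H1) there are infinitely many solutions for all parameters, resonant or not. However, plane waves have constant intensity and are periodic for every $r$. The theorems just quoted do not assert that any other solution exists.
\end{remark}

We therefore ask for \emph{modulated} solutions, those with $|U|$ nonconstant. On nearest neighbor rings, Garc\'{\i}a-Azpeitia and Ize \cite{GI} and Garc\'{\i}a-Azpeitia \cite{GA} obtained global branches of waves bifurcating from plane waves, under nondegeneracy and nonresonance conditions. The velocity varies along these branches and is not prescribed. For the integrable Ablowitz--Ladik lattice, explicit modulated waves are known; see \cite{BS} and its references. We are not aware of an earlier existence theorem for modulated solutions of \eqref{tw}, \eqref{bc} with arbitrarily prescribed $\nu,\omega,T,r$, even for the cubic nearest neighbor equation.

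We use the following conditions.
\begin{itemize}
\item[(A1)] For every $\Gamma>0$, the function $f(w)-\Gamma\log w$ is nondecreasing for large $w$.
\item[(A2)] For large $w$, $f$ is positive and $C^1$, and $wf'(w)/f(w)\to s\in(0,\infty)$ as $w\to\infty$.
\end{itemize}
Condition (A2) implies (A1). It holds for all positive powers and all nonconstant polynomials with positive leading coefficient. Condition (A1) also admits $e^w$ and $\log^2(1+w)$, which violate (H1). On the other hand, (H1) admits functions that oscillate at infinity, and for these we claim nothing beyond Remark \ref{plane}.

Two solutions are \emph{distinct} if they are not related by $U\mapsto e^{i\theta}U(\cdot+z_0)$. A solution without zeros has \emph{winding number} $k$ if its argument increases by $2\pi(r+k)$ on $[0,T]$. The sequence $(\si_k)_{k\in\Z}$ is almost periodic. We write $\si_*$ for its infimum and $\bar\si$ for its mean value.

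\begin{theorem}\label{th1}
Assume (A1), and let $\nu,T>0$ and $\omega,r\in\R$ be arbitrary.
\begin{itemize}
\item[(i)] If $(\si_k)$ is constant, every solution is a plane wave.
\item[(ii)] Otherwise there are infinitely many distinct modulated solutions. More precisely, let $\delta>0$ and $n\in\N$. Every sufficiently large $k$ with $\si_k\ge\si_*+\delta$ is the winding number of at least $n$ of them.
\item[(iii)] If (A2) holds, there is $c_\delta>0$ such that every sufficiently large $k$ with $\si_k\ge\bar\si+\delta$ is the winding number of at least $c_\delta\sqrt k$ distinct modulated solutions.
\end{itemize}
\end{theorem}

Case (i) never occurs for irrational $T$. If $(\si_k)$ is not constant and $\delta$ is small, the integers $k$ in (iii) have bounded gaps. So under (A2) the number of modulated waves with winding number up to $K$ grows at least like $K^{3/2}$, while each large winding number carries a single plane wave.

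The modulus of a wave in Theorem \ref{th1} might have a period smaller than $T$. The next result excludes this.

\begin{theorem}\label{th2}
Assume (A2), let $\nu>0$ and $\omega,r\in\R$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $T$ is irrational, and there are $\ka_*\in\R$ and $c_1,c_2>0$ with
\[
c_1|e^{i\xi}-1|^2\le\si(\ka_*+\xi)-\si(\ka_*)\le c_2|\xi|^{1/2},\qquad \xi\in\R .
\]
\item[(b)] $T=P/P'$ in lowest terms with $P\ge2$, and $(\si_k)$ attains its minimum on exactly one residue class modulo $P$.
\end{itemize}
Then there are infinitely many distinct solutions whose modulus has minimal period $T$.
\end{theorem}

For the cubic nearest neighbor equation this covers all $T$ with $1/T\notin\N$, apart from finitely many $r$ modulo $1$ when $T$ is rational. If $1/T\in\N$, only plane waves exist. Finally, (A1) cannot be weakened to a single fixed $\Gamma$, as $f(w)=\Gamma\log(1+w)$ shows by the following result.

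\begin{theorem}\label{th3}
Let $f\in C^1(\R_+,\R)$ with $|wf'(w)|\le\Gamma$ for all $w\geq0$. If $2\pi\nu/T>4\sum|a_j|+2\Gamma$, then every solution is a plane wave.
\end{theorem}

The idea is that at large amplitude the modulus can be eliminated by a saddle point reduction in the sense of Amann \cite{Am}. What remains is a coercive functional of the phase, which resembles the action of a chain of rotors. Sections \ref{exist}, \ref{minper} and \ref{rigid} prove the three theorems, and Section \ref{higher} treats lattices of higher dimension.

\section{Existence of Modulated Traveling Waves}\label{exist}

We put
\[
\al:=2\pi/T,\qquad c:=\nu\al,\qquad b:=4\sum_{j\in\N}|a_j|,\qquad \T:=\R/2\pi\Z .
\]
For a function $v$ on $\T$, we write $\langle v\rangle$ for its mean, $\hat v_m$ for its Fourier coefficients, and $\|v\|^2:=\langle|v|^2\rangle$. Constants $C$ do not depend on $k$.

\subsection{Preliminaries}

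We use the $S^1$ version of Clark's theorem. It follows from the Lusternik--Schnirelmann theory of Benci's index \cite{Be}; see \cite[Chapters 5 and 6]{MW}.

\begin{theorem}\label{clark}
Let $X$ be a Hilbert space with an isometric representation of $S^1$ whose only fixed point is $0$. Let $J\in C^1(X,\R)$ be invariant and bounded below, and satisfy the Palais--Smale condition. Let $S^1$ act on $\C^n$ by $y_l\mapsto e^{im_lt}y_l$ with nonzero integers $m_l$. If there is a continuous equivariant map $H:S^{2n-1}\to X$ with $\max J\circ H<J(0)$, then $J$ has at least $n$ critical orbits on which $J<J(0)$.
\end{theorem}

The sequence $(\si_k)$ is a uniform limit of trigonometric polynomials in $k$. We need two standard consequences \cite{Co}. First, for each $\eta>0$ the integers $q$ with $\sup_k|\si_{k+q}-\si_k|\le\eta$ have bounded gaps. Second, $n^{-1}\sum_{p=1}^n\si_{k\pm p}\to\bar\si$ uniformly in $k$. In particular, if $(\si_k)$ is not constant, then $\si_*<\bar\si<\sup\si_k$, and $\{k:\si_k\ge\bar\si+\delta\}$ has bounded gaps for small $\delta$. Note also that $|\si_k-\si_{k'}|\le b$.

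\begin{lemma}\label{const}
A solution of constant modulus is a plane wave.
\end{lemma}
\begin{proof}
If $|U|^2\equiv\rho$, the coefficient of $e^{i\ka_kz}$ in $U$ vanishes unless $L_k=f(\rho)$. This leaves finitely many $k$. Let $k_1\le k_2$ be the extreme indices with nonzero coefficient. Then $|U|^2$ has a nonzero Fourier coefficient of order $k_2-k_1$, so $k_1=k_2$.
\end{proof}

\subsection{Reduction to the phase}

Assume (A1) and let $k$ be large. Since $L_k=ck+O(1)$, there is a unique $\rho_k$ with $f(\rho_k)=L_k$, and $\rho_k\to\infty$. The substitution
\begin{equation}\label{subst}
U(z)=\sqrt{\rho_k}\,e^{i\ka_kz}v(\al z)
\end{equation}
turns \eqref{tw}, \eqref{bc} into the following equation on $\T$:
\begin{equation}\label{veq}
-icv'+Bv=\big(f(\rho_k|v|^2)-L_k\big)v,\qquad
Bv:=-\sum_{l\ne0}a_{|l|}e^{il\ka_k}\big(v(\cdot+l\al)-v\big).
\end{equation}
The operator $B$ has norm at most $b$ on both $L^2$ and $L^\infty$. It is the Fourier multiplier $\si_{k+m}-\si_k$. Hence it is self-adjoint, $B1=0$, and
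\[
Q(v):=\langle\bar vBv\rangle=\sum_{m\in\Z}(\si_{k+m}-\si_k)|\hat v_m|^2 .
\]

Fix $d\in(0,1/2]$. For $|w-1|\le d$ put $g(w):=f(\rho_kw)-L_k$, and let $\gamma=\gamma_k$ be the infimum of the difference quotients of $g$ on this interval. By (A1), $\gamma_k\to\infty$. Extend $g$ continuously to $\R$ with slope $\gamma$ outside the interval, and put $G(w):=\int_1^wg$.

Under (A2) we have $\rho_kf'(\rho_kw)=(1+o(1))\,sck\,w^{s-1}$ uniformly on $[1/2,3/2]$. In that case we fix $d$ so small that, for large $k$,
\begin{equation}\label{slope}
0.9\,sck\le g'\le1.1\,sck\quad\text{a.e. on }\R .
\end{equation}

Choose $h\in C^2(\R,\R)$ with $h,h',h''$ bounded and $h(w)=\sqrt w$ on $[1/2,3/2]$. Let $X:=\{\phi\in H^1(\T,\R):\langle\phi\rangle=0\}$, with norm $\|\phi'\|$. Translations act on $X$ with $0$ as the only fixed point. On $L^2(\T,\R)\times X$ consider the $C^1$ functional
\[
I(w,\phi):=\big\langle c(w-1)\phi'-G(w)\big\rangle+Q(v),\qquad v:=h(w)e^{i\phi}.
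\]
Its partial derivatives are
\begin{equation}\label{der}
\nabla_wI=c\phi'-g(w)+N(w,\phi),\qquad
D_\phi I\,\psi=\big\langle cw\psi'+2\psi\Im(\bar vBv)\big\rangle,
\end{equation}
where $N(w,\phi):=2h'(w)\Re(e^{-i\phi}Bv)$. Since $v$ and $Bv$ are uniformly bounded, there is $C_0$, independent of $k$, such that
\begin{equation}\label{Nb}
|N|\le C_0,\qquad \|N(w,\phi)-N(\tilde w,\tilde\phi)\|\le C_0\big(\|w-\tilde w\|+\|\phi-\tilde\phi\|\big),\qquad N(1,0)=0 .
\end{equation}
For large $k$ we have $\mu:=\gamma-C_0\ge\gamma/2$, and $I(\cdot,\phi)$ is strongly concave with constant $\mu$. So it has a unique maximizer $w(\phi)$, which by \eqref{der} and \eqref{Nb} depends Lipschitz continuously on $\phi$. We define
\[
J(\phi):=\max_wI(w,\phi)=I(w(\phi),\phi).
\]
Since $I(1,\phi)=Q(e^{i\phi})$ and $g(1)=0$, strong concavity gives
\begin{equation}\label{two}
Q(e^{i\phi})+\frac\mu2\|w(\phi)-1\|^2\le J(\phi)\le Q(e^{i\phi})+\frac1{2\mu}\|c\phi'+N(1,\phi)\|^2 .
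\end{equation}

\begin{lemma}\label{red}
For all large $k$ the following hold.
\begin{itemize}
\item[(i)] $J\in C^1(X,\R)$ is translation invariant and bounded below, satisfies the Palais--Smale condition, and $J(0)=0$. In particular it attains its minimum.
\item[(ii)] If $J'(\phi)=0$ and $J(\phi)\le0$, then $\phi$ and $w=w(\phi)$ are $C^1$, and $\|w-1\|_\infty\le C\gamma^{-1/3}$. Moreover, \eqref{subst} with $v=\sqrt w\,e^{i\phi}$ is a solution with winding number $k$.
\item[(iii)] This solution is modulated if $\phi\ne0$. Different orbits give distinct solutions.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The difference $J(\tilde\phi)-J(\phi)$ lies between $I(w(\phi),\tilde\phi)-I(w(\phi),\phi)$ and $I(w(\tilde\phi),\tilde\phi)-I(w(\tilde\phi),\phi)$. Hence $J\in C^1$ and $J'(\phi)=D_\phi I(w(\phi),\phi)$. Invariance is clear, and \eqref{two} gives $J\ge-b$ and $J(0)=0$.

Let $(\phi_n)$ be a Palais--Smale sequence and $w_n=w(\phi_n)$. By \eqref{two}, $(w_n)$ is bounded in $L^2$. Since $g$ grows linearly, the identity
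\begin{equation}\label{phieq}
c\phi_n'=g(w_n)-N(w_n,\phi_n)
\end{equation}
shows that $(\phi_n)$ is bounded in $X$. So we may assume that it converges uniformly. The functions $2\Im(\bar v_nBv_n)$ are uniformly bounded and have mean zero, because $B$ is self-adjoint. Their primitives $R_n$ of mean zero are thus periodic and form a precompact set in $L^2$. By \eqref{der}, $J'(\phi_n)\to0$ means that $c(w_n-\langle w_n\rangle)-R_n\to0$ in $L^2$. Hence a subsequence of $(w_n)$ converges in $L^2$, and by \eqref{phieq} so does the corresponding subsequence of $(\phi_n')$.

(ii) At a critical point,
\begin{equation}\label{polar}
c\phi'=g(w)-N(w,\phi),\qquad cw'=2\Im(\bar vBv).
\end{equation}
Thus $|w'|\le C$, and $w,\phi\in C^1$. If $J(\phi)\le0$, then \eqref{two} gives $\|w-1\|^2\le2b/\mu$. Together with the Lipschitz bound this yields $\|w-1\|_\infty\le C\gamma^{-1/3}$, which is less than $d$ for large $k$. Therefore $v=\sqrt w\,e^{i\phi}$, $g(w)=f(\rho_kw)-L_k$ and $N=\Re(\bar vBv)/w$. Since $-ic\bar vv'=cw\phi'-icw'/2$, the equations \eqref{polar} are the real and imaginary parts of \eqref{veq} multiplied by $\bar v$.

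(iii) A plane wave of winding number $k$ has constant $v$, hence $\phi=0$. Now apply Lemma \ref{const}. If two solutions are not distinct, their phases differ by a translation and an additive constant. The constant vanishes because both phases have mean zero.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

(i) If $\si_k\equiv\si_0$, the sum in \eqref{tw} equals $-\si_0U$. Then $(|U|^2)'=0$, and Lemma \ref{const} applies.

(ii) For small $\delta$ there are infinitely many $k>0$ with $\si_k\ge\si_*+\delta$, so it suffices to prove the precise statement. By almost periodicity there is $m_0$ such that for each such $k$ we can choose $m\in\{1,\dots,m_0\}$ with
\[
\si_{k+m}-\si_k\le-3\delta/4 .
\]

For $y\in S^{2n-1}\subset\C^n$ put $P_y(x):=\sum_{l=1}^ny_le^{ilx}$ and $\chi_y:=P_y/|P_y|$, which is defined off a finite set. By dominated convergence, $y\mapsto\chi_y$ is continuous into $L^2$, so its image is compact. Let $\eta:=\delta/(4+4b)$. Choose $l_0\geq1$ such that $\sum_{|l|>l_0}|\widehat{\chi_y}(l)|^2\le\eta$ for all $y$. Then choose $q\in\N$ with $\sup_{k'}|\si_{k'+q}-\si_{k'}|\le\eta/l_0$. The functions $\xi_y(x):=e^{imx}P_y(qx)$ satisfy
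\[
Q(\xi_y/|\xi_y|)=\sum_{l\in\Z}(\si_{k+m+lq}-\si_k)|\widehat{\chi_y}(l)|^2\le-\frac{3\delta}4+\eta+b\eta=-\frac\delta2 .
\]

We now replace $\xi_y/|\xi_y|$ by a nearby map of degree zero. For $t>0$ choose a smooth $\Psi_t:\C\to\R$ that equals the principal argument on $\{|\Im\xi|\ge t\}$. All frequencies $m+lq$ of $\xi_y$ are positive, so $\Im\xi_y$ is a nonzero trigonometric polynomial. Consequently the measure of $\{|\Im\xi_y|<t\}$ tends to $0$ as $t\to0$, uniformly in $y$. Indeed, if $t_i\to0$ and $y_i\to y$, the upper limit of the corresponding sets lies in the finite zero set of $\Im\xi_y$.

For functions of modulus one, $|Q(v)-Q(\tilde v)|\le2b\|v-\tilde v\|$. So we can fix $t$, independently of $k$ and $m\le m_0$, such that
\[
H(y):=\Psi_t(\xi_y)-\langle\Psi_t(\xi_y)\rangle\qquad\text{satisfies}\qquad Q(e^{iH(y)})\le-\delta/4 .
\]
The map $H:S^{2n-1}\to X$ is continuous, and it is equivariant for the weights $m+lq$, $1\le l\le n$. Also $\|H(y)'\|\le C$, since only finitely many $m$ occur. By \eqref{two} and \eqref{Nb},
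\begin{equation}\label{level}
J(H(y))\le-\delta/4+C/\gamma_k\le-\delta/8
\end{equation}
for large $k$. Theorem \ref{clark} and Lemma \ref{red} now give $n$ distinct modulated solutions.

(iii) Let $\si_k\ge\bar\si+\delta$, and put
\[
D_p:=\si_{k+p}+\si_{k-p}-2\si_k,\qquad n:=\big\lfloor\sqrt{\delta\gamma}/(4c)\big\rfloor,\qquad \Pi:=\{1\le p\le n:D_p\le-\delta\}.
\]
For large $k$, uniform convergence to the mean gives $\sum_{p=1}^nD_p\le-3\delta n/2$. Since $D_p\ge-2b$, we get $\#\Pi\ge\delta n/(4b)$.

Consider the space of $\phi\in X$ with Fourier support in $\pm\Pi$, which is equivariantly isomorphic to $\C^{\#\Pi}$. On it,
\[
Q(\phi)=\sum_{p\in\Pi}D_p|\hat\phi_p|^2\le-\frac\delta2\|\phi\|^2,\qquad \|c\phi'+N(1,\phi)\|\le(cn+C_0)\|\phi\| .
\]
Since $B1=0$, we have $Q(e^{i\phi})=Q(e^{i\phi}-1)=Q(\phi)+o(\|\phi\|^2)$ as $\phi\to0$ in this space, with $k$ fixed. Also $(cn+C_0)^2/(2\mu)\le\delta/4$ for large $k$. By \eqref{two}, $J<0$ on a small sphere of the space. Theorem \ref{clark} gives $\#\Pi$ orbits, and $\#\Pi\ge c_\delta\sqrt k$ by \eqref{slope}. \qed

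\subsection{Remarks}

\begin{remark}
If $T$ is irrational, the $\ka_k$ are dense modulo $2\pi$, so $(\si_k)$ is not constant. If $T=P/P'$ in lowest terms, the discrete Fourier transform shows that $(\si_k)$ is constant exactly when
\[
\sum_{l\equiv m\ (\mathrm{mod}\ P)}a_{|l|}e^{2\pi ilr/T}=0\qquad\text{for }m=1,\dots,P-1 .
\]
In particular it is constant whenever $1/T\in\N$.
\end{remark}

\begin{remark}
A modulated solution contains at least two wave numbers $\ka_k\ne\ka_{k'}$. For irrational $r$ their ratio is irrational, so $U$ is quasi periodic and not periodic.
\end{remark}

\begin{remark}
Our waves have large amplitude, with $|U|^2=\rho_k(1+O(\gamma_k^{-1/3}))$. The minimizer of $J$ in Theorem \ref{th1}(ii) is not a small perturbation of the plane wave with the same winding number. By \eqref{two} and \eqref{level} it satisfies $Q(e^{i\phi})\le-\delta/8$, so $e^{i\phi}$ has $L^2$ distance at least $\sqrt{\delta/(8b)}$ from the constants.
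\end{remark}

\begin{remark}\label{sign}
Complex conjugation changes $(a_j,f,\omega,r)$ into $(-a_j,-f,-\omega,-r)$. So the results also apply when $-f$ satisfies (A1) or (A2), after this change of data.
\end{remark}

\subsection{Examples}

\begin{example}
Consider the nearest neighbor kernel $a_1=1$ and the kernels $a_j=1/j!$, $e^{-j}$, $j^{-\beta}$ with $\beta>1$, studied in \cite{FR}. For each of them $\si$ is strictly increasing on $[0,\pi]$. For $1/j!$ this follows from $\si'(\ka)=2e^{\cos\ka}\sin(\ka+\sin\ka)$. For $e^{-tj}$ with $t>0$ it follows from the monotonicity of the Poisson kernel, and $j^{-\beta}$ is a positive mixture of these exponentials.

If $T=P/P'$ in lowest terms, the $\ka_k$ run through $2\pi(P'r+\Z)/P$ modulo $2\pi$. Hence, under (A1), modulated waves exist if and only if we are in neither of the cases
\[
P=1,\qquad\text{or}\qquad P=2\ \text{ and }\ P'r\in\tfrac12+\Z .
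\]
Condition (b) of Theorem \ref{th2} holds whenever $P\ge2$ and $P'r\notin\frac12+\Z$.
\end{example}

\begin{example}
Let $a_j\ge0$, $a_1>0$ and $\sum j^{1/2}a_j<\infty$. Since $\sin^2t\le|t|^{1/2}$, condition (a) holds with $\ka_*=0$ for every irrational $T$. This includes all the kernels above, with $\beta>3/2$ for the power law. For the nearest neighbor kernel $a_1=-1$, (a) holds with $\ka_*=\pi$, and (b) holds for $P\geq2$ apart from finitely many $r$ modulo $1$. By Remark \ref{sign}, both signs of the cubic nonlinearity are therefore covered.
\end{example}

\section{Traveling Waves with Prescribed Minimal Period}\label{minper}

We choose the winding number just above that of a plane wave at the bottom of the dispersion curve. The minimizer of $J$ then has very little energy, and we show that this is incompatible with a smaller period.

\subsection{Preliminaries}

Assume (A2). Let $\ep>0$ satisfy $\ep^2=(1+o(1))\,c/(2sk)$ as $k\to\infty$, and put
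\[
E_k(v):=\sum_{m\in\Z}(\si_{k+m}-\si_*)|\hat v_m|^2\ge0,\qquad \EE_k(\phi):=\ep^2\|\phi'\|^2+E_k(e^{i\phi}).
\]

\begin{lemma}\label{energy}
For large $k$, every minimizer $\phi$ of $J$ satisfies
\begin{equation}\label{quasi}
\EE_k(\phi)\le\tfrac53\inf_X\EE_k+C\ep^2 .
\end{equation}
Moreover, $\inf_X\EE_k\le2(\si_{k-j}-\si_*)+C\ep$ for each fixed integer $j$.
\end{lemma}
\begin{proof}
By \eqref{slope}, $\nabla_wI$ is Lipschitz in $w$ with constant $\mu':=1.1\,sck+C_0$. Hence
\[
J(\phi)\ge Q(e^{i\phi})+\frac1{2\mu'}\|c\phi'+N(1,\phi)\|^2,\qquad\phi\in X .
\]
Since $N$ is bounded, $\|c\phi'+N\|^2$ lies between $0.95\,c^2\|\phi'\|^2-C$ and $1.05\,c^2\|\phi'\|^2+C$. Together with \eqref{two} and $\mu\ge0.9\,sck-C_0$, this gives
\[
\tfrac34\EE_k(\phi)-C\ep^2\le J(\phi)+\si_k-\si_*\le\tfrac54\EE_k(\phi)+C\ep^2,\qquad\phi\in X ,
\]
and \eqref{quasi} follows.

For the second claim take $\phi\in X$ with $\phi'=j(2\pi\ep^{-1}\mathbf 1_{[0,\ep]}-1)$. Then $\|\phi'\|^2\le C/\ep$, and outside $[0,\ep]$ the function $e^{i\phi}$ is a constant multiple of $e^{-ijx}$. As $E_k$ is a nonnegative quadratic form bounded by $b$, we get $E_k(e^{i\phi})\le2E_k(e^{-ijx})+C\ep=2(\si_{k-j}-\si_*)+C\ep$.
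\end{proof}

The next lemma uses the coarea argument familiar from phase transitions \cite{Mo}.

\begin{lemma}\label{step}
For $A\in C^1(\T,\R)$ there is an integer valued step function $\Lambda$, having every period of $A$, such that $|A-2\pi\Lambda|\le4|e^{iA}-1|$. It has at most $2\|A'\|\,\|e^{iA}-1\|$ jumps, each equal to $\pm1$.
\end{lemma}
\begin{proof}
We have
\[
\int_{\pi/2}^{3\pi/2}\#\{x\in\T:A(x)\in t+2\pi\Z\}\,dt=\int_{\{\cos A\le0\}}|A'|\,dx\le2\pi\|A'\|\,\|e^{iA}-1\| .
\]
Choose $t\in[\pi/2,3\pi/2]$ for which the count is at most its average, and put $\Lambda:=\lceil(A-t)/2\pi\rceil$. Then $|A-2\pi\Lambda|\le3\pi/2$, and $|y|\le4|e^{iy}-1|$ for $|y|\le3\pi/2$.
\end{proof}

The following quantization lemma rests on the classical fact that planar vortex configurations of bounded energy are neutral \cite{KT}. Its conclusion resembles Kesten's theorem on intervals of bounded remainder \cite{Ke}.

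\begin{lemma}\label{quant}
Let $\al/2\pi$ be irrational and $p\in\N$. Suppose that along a sequence $\ep\to0$ there are numbers $\vartheta_\ep\to\vartheta$ and real $2\pi/p$-periodic $C^1$ functions $\phi=\phi_\ep$ such that
\[
\ep^2\|\phi'\|^2+\|e^{iA}-1\|^2\le C\ep,\qquad A:=\vartheta_\ep+\phi(\cdot+\al)-\phi .
\]
Then $\vartheta\in p\al\Z+2\pi\Z$.
\end{lemma}
\begin{proof}
Take $\Lambda$ from Lemma \ref{step} and put $\tilde A:=A-2\pi\Lambda$. Then $\|\tilde A\|\le C\sqrt\ep$, so $2\pi\langle\Lambda\rangle\to\vartheta$. Also $\Lambda$ has a bounded number of jumps.

We work on the circle $\R/\ell\Z$ with $\ell=2\pi/p$. Denote the jump points by $x_\beta$ and the jumps by $\lambda_\beta=\pm1$. After passing to a subsequence, their number and the $\lambda_\beta$ are fixed. Integrating $\Lambda$ over one period and using $\sum\lambda_\beta=0$, we find
\begin{equation}\label{mean}
2\pi\langle\Lambda\rangle\equiv-p\sum_\beta\lambda_\beta x_\beta\pmod{2\pi}.
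\end{equation}
By a diagonal argument we may assume that, for all $\beta,\beta'$ and $l\in\Z$, the quantity $\ep^{-1}\dist(x_{\beta'}-x_\beta-l\al,\ell\Z)$ either stays bounded or tends to infinity. Write $\beta\sim\beta'$ if it stays bounded for some $l$. This is an equivalence relation. We claim that the jumps in each class sum to zero.

For every Lipschitz function $\zeta$ on $\R/\ell\Z$, integration by parts gives
\begin{equation}\label{stokes}
2\pi\sum_{\beta'}\lambda_{\beta'}\zeta(x_{\beta'})=\int\tilde A\,\zeta'\,dx+\int\phi'\,\big(\zeta(\cdot-\al)-\zeta\big)\,dx .
\end{equation}
Fix $\beta$ and a large $R$. Let $Z$ be the radial function on $\R^2$ that equals $1$ for radius $\varrho\le R$, equals $2-\log\varrho/\log R$ for $R\le\varrho\le R^2$, and vanishes for $\varrho\ge R^2$. Since $|\nabla Z|\le1/(\varrho\log R)$ on the annulus and $\nabla Z=0$ elsewhere,
\[
D^2:=\sum_{l\in\Z}\int_\R\big(|\partial_tZ(l,t)|^2+|Z(l,t)-Z(l-1,t)|^2\big)\,dt\le\frac C{\log R}.
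\]
By irrationality the points $x_\beta+l\al$ with $|l|\le R^2+1$ are distinct on the circle, and their separation does not depend on $\ep$. So for small $\ep$ we may define
\[
\zeta(x_\beta+l\al+\ep t):=Z(l,t)\qquad\text{for }|l|\le R^2+1,\ |t|\le R^2,
\]
and $\zeta:=0$ elsewhere. Then $\int|\zeta'|^2\le D^2/\ep$ and $\int|\zeta(\cdot-\al)-\zeta|^2\le\ep D^2$. Hence the right side of \eqref{stokes} is at most $CD$ in absolute value, with $C$ independent of $R$.

If $R$ is large and then $\ep$ is small, $\zeta(x_{\beta'})$ equals $1$ for $\beta'\sim\beta$ and $0$ otherwise. Thus the integer $\sum_{\beta'\sim\beta}\lambda_{\beta'}$ is $O((\log R)^{-1/2})$, and the claim follows.

Summing class by class, we obtain $\sum\lambda_\beta x_\beta\equiv n\al+O(\ep)\pmod\ell$ for a fixed integer $n$. By \eqref{mean}, $\vartheta\equiv-pn\al\pmod{2\pi}$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

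\emph{Step 1: choice of $k$.} In case (a), $\si_*=\si(\ka_*)$. For irrational $\theta$ and real $\theta_0$ there are infinitely many $n\in\N$ with $\dist(n\theta-\theta_0,\Z)<3/n$ \cite[Theorem 440]{HW}. So there is a sequence $k\to\infty$ with $\dist(\ka_{k-1}-\ka_*,2\pi\Z)\le C/k$. We put $j:=1$ and $\ep^2:=c/(2sk)$. By (a), $\si_{k-j}-\si_*\le C\ep$.

In case (b), $(\si_k)$ has period $P$. Let $k_0\to\infty$ through the minimizing residue class. Let $\ka_*$ represent the common value of $\ka_{k_0}$ modulo $2\pi$, and put $\ep^2:=c/(2sk_0)$. With this $\ep$, the functional $\EE_{k_0+j}$ depends only on $j$ modulo $P$. Among the $j\in\{1,\dots,P-1\}$ coprime to $P$, choose one that minimizes $\inf_X\EE_{k_0+j}$, and put $k:=k_0+j$. Passing to a subsequence, we may take $j$ fixed. Here $\si_{k-j}=\si_*$.

In both cases there is $c_1>0$ such that, for all $m\in\Z$,
\begin{equation}\label{bottom}
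\si_m-\si_*\ge c_1|e^{i(\ka_m-\ka_*)}-1|^2,\qquad \si(\ka_*+m\al)\ge\si(\ka_*)=\si_* .
\end{equation}
Also $\ka_k-\ka_*\equiv\vartheta_k\pmod{2\pi}$ with $\vartheta_k\to j\al\notin2\pi\Z$.

Let $\phi$ minimize $J$. Let $w=w(\phi)$ and $v=\sqrt w\,e^{i\phi}$ be as in Lemma \ref{red}, and put $A:=\vartheta_k+\phi(\cdot+\al)-\phi$. By \eqref{bottom}, Parseval's identity and Lemma \ref{energy},
\begin{equation}\label{small}
\ep^2\|\phi'\|^2+c_1\|e^{iA}-1\|^2\le\EE_k(\phi)\le C\ep .
\end{equation}
Solutions with different winding numbers are distinct. So it suffices to show that $w$ has minimal period $2\pi$ for all large $k$ in our sequence.

\emph{Step 2: for large $k$, every period of $w$ is a period of $\phi$.} Let $x_1$ be a period of $w$. Then $v$ and $v(\cdot+x_1)$ solve the same linear equation \eqref{veq}. Their quotient $y=e^{i(\phi(\cdot+x_1)-\phi)}$ therefore satisfies
\begin{equation}\label{yeq}
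-icy'-\sum_{l\ne0}a_{|l|}\,q_l\,\big(y(\cdot+l\al)-y\big)=0,\qquad q_l:=e^{il\ka_k}\frac{v(\cdot+l\al)}v .
\end{equation}
We have $1/2\le|q_l|\le2$. By \eqref{small} and $\|w-1\|_\infty\to0$, we have $q_1\to e^{i\ka_*}$ in $L^2$. Each $q_l$ is a product of translates of $q_1$ or of $1/q_1$, so $q_l\to e^{il\ka_*}$ in $L^2$ for every $l$.

Put $Y:=y-\hat y_0$. From \eqref{yeq} we get $\|Y'\|\le C\|Y\|$, hence $\|Y\|_\infty\le C\|Y\|$. Replacing each $q_l$ in \eqref{yeq} by its limit gives
\[
\big(cm+\si(\ka_*+m\al)-\si_*\big)\hat y_m=\hat R_m,\qquad
\|R\|\le2\|Y\|_\infty\sum_{l\ne0}|a_{|l|}|\,\|q_l-e^{il\ka_*}\|=o(1)\|Y\| ,
\]
where the $o(1)$ does not depend on $x_1$. By \eqref{bottom}, $cm|\hat y_m|\le|\hat R_m|$ for $m>0$. Since $y$ has modulus one and degree zero, $\sum m|\hat y_m|^2=0$. Therefore
\[
\|Y\|^2\le\sum_{m\in\Z}|m|\,|\hat y_m|^2=2\sum_{m>0}m|\hat y_m|^2\le2c^{-2}\|R\|^2=o(1)\|Y\|^2 .
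\]
So $Y=0$ for large $k$. Then $\phi(\cdot+x_1)-\phi$ is constant, and it vanishes because its mean is zero.

\emph{Step 3: a bound on the order of symmetry.} Suppose that, along a subsequence, $w$ does not have minimal period $2\pi$. By Step 2, $\phi$ has period $2\pi/p$ for some prime $p$. The function $\Lambda$ of Lemma \ref{step} satisfies $2\pi\langle\Lambda\rangle\to j\al\notin2\pi\Z$. So it is not a.e.\ constant, and by periodicity it has at least $p$ jumps. Hence
\begin{equation}\label{pb}
p\le4\|\phi'\|\,\|e^{iA}-1\|\le C\EE_k(\phi)/\ep\le C .
\end{equation}
We may thus assume that $p$ is fixed.

In case (a), Lemma \ref{quant} gives $\al\in p\al\Z+2\pi\Z$. This is impossible, since $p\ge2$ and $\al/2\pi=1/T$ is irrational.

\emph{Step 4: case (b).} Suppose first that $p$ divides $P$. The Fourier coefficients of $e^{i\phi}$ are supported on $m\in p\Z$. As $p\nmid j$, no such $k+m$ is congruent to $k_0$ modulo $P$. So $E_k(e^{i\phi})$ is bounded away from zero, contrary to \eqref{small}.

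Now let $p\nmid P$. Choose $0\le l<p$ with $j+lP=pj'$. Then $j'$ is coprime to $P$. For $H^1$ maps $u:\T\to S^1$ put $\FF(u):=\ep^2\|u'\|^2+E_{k_0}(u)$. For $\psi\in X$ and $m\in\Z$ we have
\begin{equation}\label{FE}
\FF\big(e^{i(mx+\psi)}\big)=\EE_{k_0+m}(\psi)+m^2\ep^2 .
\end{equation}
The map $u:=e^{i(pj'x+\phi)}$ has period $2\pi/p$ and degree $pj'$, and $\FF(u)=\EE_k(\phi)+O(\ep^2)$. We construct a map of degree $j'$ with about $1/p$ of this energy.

Let $\tau:=2\pi/P$. Since $(\si_k)$ has period $P$, $E_{k_0}(u)$ is the mean of the density
\[
W_u(x):=\sum_{m=0}^{P-1}(\si_{k_0+m}-\si_*)\Big|\frac1P\sum_{n=0}^{P-1}u(x+n\tau)e^{-imn\tau}\Big|^2 .
\]
By (b), this is a nonnegative Hermitian form in the vector $(u(x+n\tau))_n$ that vanishes exactly on constant vectors. The function $W_u$ has the periods $\tau$ and $2\pi/p$. Choose $x_0$ with $W_u(x_0)\le C\ep$. Then $|u-u(x_0)|\le C\sqrt\ep$ on the set
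\[
x_0+\tau\Z+(2\pi/p)\Z=x_0+(\tau/p)\Z .
\]

Put $S:=[x_0,x_0+\tau/p]+\tau\Z$. Since $p\nmid P$, the $p$ translates of $S$ by multiples of $2\pi/p$ tile $\T$. Define $\tilde u:=u$ on $S$. On the intervals of length $\sqrt\ep$ adjoining the endpoints of $S$ from outside, let $\tilde u$ move at constant speed along the shortest arc to $u(x_0)$. Put $\tilde u:=u(x_0)$ elsewhere.

The set $S$ and the union of these short intervals are both $\tau$-periodic. So $W_{\tilde u}=W_u$ on $S$. On the short intervals $W_{\tilde u}\le C\ep$ and $|\tilde u'|\le C$, and elsewhere both vanish. By the tiling property,
\[
\FF(\tilde u)\le\FF(u)/p+C\ep^{3/2},\qquad \deg\tilde u=j'+O(\sqrt\ep).
\]
Thus $\deg\tilde u=j'$ for large $k$. Combining \eqref{quasi}, the choice of $j$ and \eqref{FE}, we get
\[
\tfrac35\EE_k(\phi)-C\ep^2\le\inf_X\EE_k\le\inf_X\EE_{k_0+j'}\le\FF(\tilde u)\le\tfrac12\EE_k(\phi)+C\ep^{3/2}.
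\]
Hence $\EE_k(\phi)\le C\ep^{3/2}$. This contradicts \eqref{pb}, which gives $\EE_k(\phi)\ge\ep/C$. \qed

\section{Nonexistence of Modulated Traveling Waves}\label{rigid}

We prove Theorem \ref{th3} by an argument in the spirit of Yorke's lower bound for periods \cite{Yo}. Let $U$ be a solution and $\rho:=|U|^2$. On the space of $L^2_{loc}$ functions satisfying \eqref{bc}, with the norm of $L^2(0,T)$, consider the self-adjoint operators
\[
M_0:=-i\nu\frac d{dz}+2\sum_{j\in\N}a_j-\omega-f(\rho),\qquad
MY:=M_0Y-\sum_{j\in\N}a_j\big(Y(\cdot+j)+Y(\cdot-j)\big).
\]
Both have compact resolvent. The eigenvalues of $M_0$ are simple and form an arithmetic progression with step $c$. Moreover $\|M-M_0\|\le b/2<c/2$. By continuity of the Riesz projections along the segment from $M_0$ to $M$, the eigenvalues of $M$ are simple and at least $c-b$ apart. Since $MU=0$, it follows that
\[
\|MY\|\ge(c-b)\|Y\|\qquad\text{for all $Y\perp U$ in the domain of $M$.}
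\]

As $f\in C^1$, we have $U\in C^2$. Because $\Re\int_0^T\bar UU'\,dz=0$, there is a real $\theta$ such that $Y:=U'-i\theta U$ is orthogonal to $U$. Differentiating $MU=0$ gives
\[
MY=2f'(\rho)\Re(\bar UY)\,U,\qquad\text{so}\qquad\|MY\|\le2\Gamma\|Y\| .
\]
Since $c-b>2\Gamma$, we conclude that $Y=0$. Thus $U$ is a plane wave. \qed

\section{Modulated Traveling Waves for Higher Dimensional DNLS}\label{higher}

Consider \eqref{dnls} with $n\in\Z^D$ and the sum taken over $j\in\Z^D\setminus\{0\}$, where $\sum|a_j|<\infty$. For a unit vector $\mathbf e\in\R^D$, the ansatz $u_n(t)=U(n\cdot\mathbf e-\nu t)e^{i\omega t}$ leads to \eqref{tw} with the shifts $j\cdot\mathbf e$ in place of $j$. The dispersion function becomes
\[
\si_{\mathbf e}(\ka):=4\sum_{j\neq0}a_j\sin^2\frac{\ka\,j\cdot\mathbf e}2 .
\]
The proofs of Theorems \ref{th1} and \ref{th3} never use that the shifts are integers. They use only that the coupling is an absolutely convergent sum of shifts, which also makes $(\si_k)$ almost periodic. So we have the following result.

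\begin{theorem}
Theorems \ref{th1} and \ref{th3} hold on $\Z^D$, in every direction $\mathbf e$, with $\si_{\mathbf e}$ in place of $\si$.
\end{theorem}

For all but countably many $T$, different elements of $\{j\cdot\mathbf e:j\in\Z^D\}$ are incongruent modulo $T$. For such $T$, uniqueness of Fourier--Bohr coefficients shows that $(\si_{\mathbf e}(\ka_k))_k$ is constant only if $\si_{\mathbf e}\equiv0$. Hence, under (A1) and for these $T$, every direction with $\si_{\mathbf e}\not\equiv0$ carries infinitely many modulated waves for each $\nu\ne0$, $\omega$ and $r$.

\end{document}
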